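\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\epsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Tact}{T_{\mathrm{act}}}
\newcommand{\Tdiff}{T_{\mathrm{diff}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A Short Construction of Auxin Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

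\begin{document}

\begin{abstract}
We give a short proof of the theorem of Faver, Hupkes, Merks and van der
Voort that an `up-the-gradient' lattice model for auxin transport has small
travelling pulses, whose speed and width scale with the powers $2/5$ and
$-2/5$ of their height $\ep$. We take the active auxin flux and the
polarization rate as the unknowns, and we regard the Fourier multipliers that
recover the auxin profile as independent parameters. The problem then becomes
a smooth equation, to which the ordinary implicit function theorem applies.
The argument also lowers the relative error in the profiles from
$\ep^{2/15}$ to $\ep^{1/5}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Polar auxin transport}
The plant hormone auxin is pumped from cell to cell by the protein PIN1,
whose position on the cell membrane is in turn regulated by auxin. In
`up-the-gradient' models, a cell moves PIN1 towards those neighbours that are
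rich in auxin. Such models were introduced to explain the arrangement of
leaves \cite{Jonsson,Smith}; see \cite{Farman} for a recent multiscale
analysis. Merks and coworkers \cite{Merks} proposed that the same rule can
create transport channels, by means of a moving peak of auxin that leaves
polarized cells in its wake.

\subsection{Mathematical motivation}
Faver, Hupkes, Merks and van der Voort \cite{FHMV} proved that such moving
peaks exist in a one-dimensional model, and they determined their shape at
small amplitude. The journal version of their work, written with Bakker, is
\cite{BFHMV}. The limiting profiles are elementary functions, but the passage
from the limit to the lattice takes a long series of estimates. Our purpose
is to show that a different formulation removes nearly all of them.

\subsection{The model}
For $j\in\Z$, let $A_j$, $P_j$ and $R_j$ be the amounts of auxin, unpolarized
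PIN1 and right-polarized PIN1 in cell $j$. The system studied in \cite{FHMV}
is
\begin{equation}\label{eq:model}
\begin{aligned}
\dot A_j&=\Tact\Big(\frac{R_{j-1}A_{j-1}}{k_a+A_{j-1}}
   -\frac{R_jA_j}{k_a+A_j}\Big)+\Tdiff(A_{j+1}-2A_j+A_{j-1}),\\
\dot P_j&=-k_1\frac{A_{j+1}}{k_r+A_{j+1}}\,\frac{P_j}{k_m+P_j}+\alpha A_j,\\
\dot R_j&=k_1\frac{A_{j+1}}{k_r+A_{j+1}}\,\frac{P_j}{k_m+P_j}.
\end{aligned}
\end{equation}
All parameters are positive, and we keep the abbreviations
\[
\tau_1:=\frac{\Tact}{k_a},\qquad \tau_2:=\Tdiff,\qquad
\kappa:=\frac{k_1}{k_rk_m}.
\]
We seek waves that move to the right into empty cells. Behind the wave the
auxin must disappear again, while $P_j$ and $R_j$ settle at nonzero values.

\subsection{Main results}
For each $c_0>0$ and all small $\ep>0$ we construct a solution of
\eqref{eq:model} of the form
\begin{equation}\label{eq:informal}
\begin{split}
(A_j,P_j,R_j)(t)={}&\big(\ep\phi_A^*,\ \ep^{1/5}\phi_P^*,\
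\ep^{2/5}\phi_R^*\big)\big(\ep^{2/5}(j-\ep^{2/5}c_0t)\big)\\
&+\big(\Ocal(\ep^{6/5}),\ \Ocal(\ep^{2/5}),\ \Ocal(\ep^{3/5})\big),
\end{split}
\end{equation}
with the explicit profiles $\phi_A^*,\phi_P^*,\phi_R^*$ found in \cite{FHMV}.
The precise statement is Corollary~\ref{cor:main}. It contains the main
result of \cite{FHMV}, which is the closing corollary of Section~4 there and
has the remainder exponents $17/15$, $1/3$ and $3/5$. In particular, the
speed $c$, the width $w$ and the heights $h_A,h_P,h_R$ of the waves obey
\begin{equation}\label{eq:scaling}
c\sim c_*h_A^{2/5},\qquad w\sim w_*h_A^{-2/5},\qquad
h_P\sim h_P^*h_A^{1/5},\qquad h_R\sim h_R^*h_A^{2/5}.
\end{equation}
The only outside results we use, beyond elementary inequalities, are the
implicit function, open mapping and Paley--Wiener theorems.

\subsection{Relation to earlier proofs}
Friesecke and Pego \cite{FP} constructed long waves in
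Fermi--Pasta--Ulam--Tsingou lattices by rescaling, proving that a Fourier
multiplier converges, and perturbing from the solution of a limiting ODE.
This is the plan of \cite{FHMV}, and it is ours as well. From \cite{FHMV} we
also take the scaling exponents, the weighted spaces, and the observation that
the limiting problem and its linearization integrate to first order
equations. Local averaging operators like those in
Section~\ref{sec:mult} are used for atomic chains by Herrmann and
Mikikits-Leitner \cite{HML}. Scheel and Tao \cite{ST} combine rescaling with a
Newton iteration for other nonlocal systems.

Our proof differs from that of \cite{FHMV} in three places. (The comparison
is with the preprint. Of \cite{BFHMV} we have consulted only the abstract,
which describes the same method.)

\begin{enumerate}[label=$\bullet$,leftmargin=*]
\item \emph{No contraction estimates are needed.} In \cite{FHMV} the PIN1
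equations are rewritten as nested integrals, and eight error terms each
receive a mapping and a Lipschitz estimate (Appendix~D there). What obstructs
a direct use of the implicit function theorem is that the shift by one cell
does not converge to the identity in operator norm after rescaling. With our
unknowns, the shift only occurs composed with the multiplier, and this
composition does converge in norm. We can therefore treat it as a parameter.

\item \emph{The frequency axis is not subdivided.} The convergence of the
multiplier is proved in \cite[App.~B]{FHMV} by examining four frequency
regions. We observe that its denominator has positive real part on the whole
strip. This gives the result in a few lines, and with a better rate.

\item \emph{No right inverse has to be estimated.} In \cite[App.~C]{FHMV} an
explicit right inverse of the linearization is split into eight pieces, which
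are then bounded. We only need surjectivity, and this follows from one
convolution bound.
\end{enumerate}

\subsection{Notation}
We write $(S^\nu f)(x):=f(x+\nu)$ and $(\I f)(x):=\int_x^\infty f(t)\,dt$.
For $\rho>0$, the real Hilbert spaces $L^2_\rho$ and $H^1_\rho$ have the norms
\[
\norm{f}_{L^2_\rho}:=\norm{e^{\rho|\cdot|}f}_{L^2},\qquad
\norm{f}_{H^1_\rho}^2:=\norm{f}_{L^2_\rho}^2+\norm{f'}_{L^2_\rho}^2 .
\]
The latter is equivalent to the norm $\norm{e^{\rho|\cdot|}f}_{H^1}$ used in
\cite{FHMV}. The bounded operators on a space $H$ are denoted by $\B(H)$.
Throughout, we fix $c_0>0$, $q\in(0,c_0/\tau_2)$ and $\theta\in\R$, and we put
\[
\lambda:=c_0/\tau_2,\qquad \rho:=q/\lambda\in(0,1),\qquad H:=H^1_\rho .
\]
Constants $C$ depend only on $c_0,q,\theta$ and the parameters in
\eqref{eq:model}. Appendix~\ref{app:fourier} collects the standard facts about
$H$ that we need.

\section{The Travelling Wave Problem}

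\subsection{The travelling wave Ansatz}
Introduce the small parameters $\delta:=\ep^{1/5}$ and $\nu:=\lambda\delta^2$,
together with the constants
\[
\bar P:=\Big(\frac{6\alpha c_0}{\kappa\tau_1}\Big)^{1/2},\qquad
\bar A:=\frac{c_0\lambda\bar P}{\alpha},\qquad
\bar R:=\frac{c_0}{\tau_1},\qquad
x_0:=\frac\theta2+\frac12\ln\frac{6c_0^2}{\alpha\kappa\tau_1}.
\]
We look for solutions of the form
\begin{equation}\label{eq:ansatz}
(A_j,P_j,R_j)(t)=\big(\bar A\delta^5a,\ \bar P\delta p,\
\bar R\delta^2r\big)(x),\qquad x=\nu(j-c_0\delta^2t)+x_0 .
\end{equation}
With
$(\gamma_0,\gamma_1,\gamma_2,\gamma_3):=
(\bar R/\bar P,\ \bar A/k_a,\ \bar A/k_r,\ \bar P/k_m)$,
the scaled active flux and polarization rate are
\begin{equation}\label{eq:fluxes}
F=\frac{ra}{1+\gamma_1\delta^5a},\qquad
G=\frac{6p\,S^\nu a}{(1+\gamma_2\delta^5S^\nu a)(1+\gamma_3\delta p)}.
\end{equation}
Our constants are chosen so that $\partial_t=-\tau_2\nu^2\partial_x$ and
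\[
\frac{\Tact R_jA_j}{k_a+A_j}=\tau_2\nu\bar A\delta^5F,\qquad
\frac{k_1A_{j+1}P_j}{(k_r+A_{j+1})(k_m+P_j)}=\tau_2\nu^2\bar R\delta^2G,
\qquad \alpha A_j=\tau_2\nu^2\bar P\delta a .
\]
Hence \eqref{eq:ansatz} solves \eqref{eq:model} exactly when
\begin{equation}\label{eq:tw}
\nu^2a'+(S^\nu-2+S^{-\nu})a=\nu(1-S^{-\nu})F,\qquad
-p'=a-\gamma_0\delta G,\qquad -r'=G .
\end{equation}
These equations are linear once $F$ and $G$ are known. We shall therefore
solve them for $(a,p,r)$ and regard \eqref{eq:fluxes} as an equation for
$(F,G)$.

\subsection{The Fourier multiplier structure}\label{sec:mult}
We use the transform $\hat f(z):=\int_\R e^{-zx}f(x)\,dx$ on the strip
$U:=\{z\in\C:|\re z|<\rho\}$. It turns $\partial_x$ into $z$ and $S^\nu$ into
$e^{\nu z}$. The averages over one cell to the right and to the left have the
symbols
\[
\beta_\pm(z):=\int_0^1e^{\pm\nu tz}\,dt=\frac{e^{\pm\nu z}-1}{\pm\nu z},
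\]
which satisfy $\beta_+=e^{\nu z}\beta_-$ and
$\nu^2z^2\beta_+\beta_-=e^{\nu z}-2+e^{-\nu z}$. The first equation in
\eqref{eq:tw} thus transforms into
\[
\nu^2z\,d(z)\,\hat a(z)=\nu^2z\,\beta_-(z)\,\hat F(z),\qquad
d(z):=1+z\beta_+(z)\beta_-(z).
\]
Let $\M^\nu_\pm$ be the multipliers with the symbols $\beta_\pm/d$. Provided
that these are bounded on $H$, we conclude that for any $F,G\in H$ the
equations \eqref{eq:tw} are solved by
\begin{equation}\label{eq:recover}
a=\M^\nu_-F,\qquad p=\I(a-\gamma_0\delta G),\qquad r=\I G,
\end{equation}
and that $S^\nu a=\M^\nu_+F$.

\section{The Long Wave Problem}

\subsection{The long wave limit}
As $\nu\to0$, the symbols $\beta_\pm$ tend to $1$ pointwise. We thus expect
both multipliers to approach $\M^0:=(1+\partial_x)^{-1}\in\B(H)$, which has
the symbol $1/(1+z)$. The following is proved in Appendix~\ref{app:mult}.

\begin{proposition}\label{prop:mult}
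For all small $\nu>0$ we have $\M^\nu_\pm\in\B(H)$ and
$\norm{\M^\nu_\pm-\M^0}_{\B(H)}\le C\nu^{1/2}$.
\end{proposition}

\subsection{The final long wave system}
We now replace the two multipliers by arbitrary bounded operators. Given an
unknown $u=(F,G)\in H\times H$ and a parameter
$\omega=(M_-,M_+,\delta)\in\B(H)\times\B(H)\times\R$, we put
\[
a:=M_-F,\qquad a_+:=M_+F,\qquad p:=\I(a-\gamma_0\delta G),\qquad r:=\I G
\]
and
\begin{equation}\label{eq:Phi}
\Phi(u,\omega):=\Big(F-\frac{ra}{1+\gamma_1\delta^5a},\ \
G-\frac{6pa_+}{(1+\gamma_2\delta^5a_+)(1+\gamma_3\delta p)}\Big).
\end{equation}
The parameter values that matter are
\[
\omega_\delta:=(\M^\nu_-,\M^\nu_+,\delta)\quad\text{with }\nu=\lambda\delta^2,
\qquad\text{and}\qquad \omega_0:=(\M^0,\M^0,0).
\]
Proposition~\ref{prop:mult} says that
\begin{equation}\label{eq:param}
\norm{\omega_\delta-\omega_0}\le C\delta .
\end{equation}

Let $\W$ be the Banach algebra of bounded functions with derivative in $L^2$;
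see Appendix~\ref{app:spaces}. We take the domain of $\Phi$ to be the open set
on which each of the three factors in the denominators of \eqref{eq:Phi} is at
distance less than $1$ from the constant $1$ in $\W$. It contains every point
with $\delta=0$.

\begin{lemma}\label{lem:Phi}
The map $\Phi$ is smooth, with values in $H\times H$. If $\delta>0$ is small
and $\Phi(u,\omega_\delta)=0$, then $(a,p,r)$ is a $C^\infty$ solution of
\eqref{eq:fluxes}--\eqref{eq:tw}.
\end{lemma}

\begin{proof}
The map $\Phi$ is composed of the bounded linear maps $H\hookrightarrow\W$ and
$\I:H\to\W$, the bounded bilinear maps $\B(H)\times H\to H$ and
$\W\times H\to H$, multiplication by powers of $\delta$, and inversion in $\W$
near $1$. Each of these is smooth.

At $\omega=\omega_\delta$ the functions $a,p,r$ are those in
\eqref{eq:recover}. They therefore solve \eqref{eq:tw}, we have $a_+=S^\nu a$,
and the equation $\Phi=0$ is \eqref{eq:fluxes}. Finally, $a,p,r$ are
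continuous. If they are $C^n$, then so are $F$ and $G$ by \eqref{eq:fluxes},
and \eqref{eq:tw} shows that $a,p,r$ are $C^{n+1}$.
\end{proof}

\subsection{The leading order solution}
Put
\[
\Sigma(x):=(1+e^{2x})^{-1/2},\qquad
\sigma(x):=-\Sigma'(x)=e^{2x}(1+e^{2x})^{-3/2}.
\]
Differentiating the Bernoulli equation $\Sigma'+\Sigma=\Sigma^3$ gives
\begin{equation}\label{eq:sigma}
\sigma'+(1-3\Sigma^2)\sigma=0 .
\end{equation}
Since $0<\sigma\le e^{-|x|}$ and $\rho<1$, we have $\sigma\in H$ and
$\Sigma=\I\sigma\in\W$. Define
\[
u_*=(F_*,G_*):=(3\Sigma^2\sigma,\ 6\Sigma\sigma)\in H\times H .
\]
By \eqref{eq:sigma} we have $\M^0F_*=\sigma$. At $(u_*,\omega_0)$ we thus find
$a=a_+=\sigma$, $p=\Sigma$ and $r=3\Sigma^2$, so that $\Phi(u_*,\omega_0)=0$.

\section{Analysis of the Long Wave Problem}

\subsection{The linearization}
The derivative $\T:=D_u\Phi(u_*,\omega_0)$ is given by
\begin{equation}\label{eq:T}
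\T(f,g)=\big(f-3\Sigma^2b-\sigma\I g,\ \ g-6\Sigma b-6\sigma\I b\big),
\qquad b:=\M^0f .
\end{equation}
We prove the following in Appendix~\ref{app:T}.

\begin{proposition}\label{prop:T}
The operator $\T:H\times H\to H\times H$ is surjective.
\end{proposition}

\subsection{The solution of the long wave problem}

\begin{theorem}\label{thm:lw}
For all small $\delta>0$, the system \eqref{eq:fluxes}--\eqref{eq:tw} has a
$C^\infty$ solution
\[
a=\sigma+\delta\eta_A,\qquad p=\Sigma+\delta\,\I\eta_P,\qquad
r=3\Sigma^2+\delta\,\I\eta_R
\]
with $\norm{\eta_A}_H+\norm{\eta_P}_H+\norm{\eta_R}_H\le C$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:T} and the open mapping theorem, $\T$ is an
isomorphism from $(\ker\T)^\perp$ onto $H\times H$. Apply the implicit function
theorem to $\Phi$, with $u$ restricted to $u_*+(\ker\T)^\perp$. This gives a
smooth map $\omega\mapsto u(\omega)$, defined near $\omega_0$, with
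$u(\omega_0)=u_*$ and $\Phi(u(\omega),\omega)=0$. In view of \eqref{eq:param},
the pair $(F,G):=u(\omega_\delta)$ is defined for small $\delta>0$ and
satisfies
\[
\norm{F-F_*}_H+\norm{G-G_*}_H\le C\delta .
\]
Lemma~\ref{lem:Phi} provides the solution $(a,p,r)$. By \eqref{eq:recover}, it
has the stated form with
\[
\delta\eta_A=\M^\nu_-(F-F_*)+(\M^\nu_--\M^0)F_*,\qquad
\eta_P=\eta_A-\gamma_0G,\qquad \delta\eta_R=G-G_* .
\]
One more use of \eqref{eq:param} bounds these three functions in $H$.
\end{proof}

It remains to return to the original variables.

\begin{corollary}\label{cor:main}
Let $c_0>0$, $q\in(0,c_0/\tau_2)$ and $\theta\in\R$. With
$E(X):=\exp(2c_0X/\tau_2+\theta)$, define
\[
\phi_A^*:=\frac{6\sqrt6\,c_0^{9/2}E}
{\tau_2\,[\alpha\kappa\tau_1+6c_0^2E]^{3/2}},\qquad
\phi_P^*:=\frac{(6c_0)^{1/2}\alpha}{[\alpha\kappa\tau_1+6c_0^2E]^{1/2}},\qquad
\phi_R^*:=\frac{3\alpha\kappa c_0}{\alpha\kappa\tau_1+6c_0^2E}.
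\]
There are $\ep_\star,C>0$ such that for every $0<\ep<\ep_\star$ one can find
$\phi_A^\ep\in H^1_q\cap C^\infty$ and
$\phi_P^\ep,\phi_R^\ep\in W^{1,\infty}\cap C^\infty$ for which the following
hold.
\begin{enumerate}[label={\bf(\roman*)}]
\item Writing $X=\ep^{2/5}(j-\ep^{2/5}c_0t)$, a solution of \eqref{eq:model}
is given by
\begin{align*}
A_j(t)&=\ep\,\phi_A^*(X)+\ep^{6/5}\phi_A^\ep(X),\\
P_j(t)&=\ep^{1/5}\phi_P^*(X)+\ep^{2/5}\phi_P^\ep(X),\\
R_j(t)&=\ep^{2/5}\phi_R^*(X)+\ep^{3/5}\phi_R^\ep(X).
\end{align*}
\item We have
$\norm{\phi_A^\ep}_{H^1_q}+\norm{\phi_P^\ep}_{W^{1,\infty}}
+\norm{\phi_R^\ep}_{W^{1,\infty}}\le C$.
\item For $Y\in\{P,R\}$ there is a number $\ell_Y^\ep$ with
\[
|\ell_Y^\ep|+\sup_{X\ge0}e^{qX}|\phi_Y^\ep(X)|
+\sup_{X\le0}e^{-qX}|\phi_Y^\ep(X)-\ell_Y^\ep|\le C .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
The variable in \eqref{eq:ansatz} is $x=\lambda X+x_0$, and
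$6c_0^2E(X)=\alpha\kappa\tau_1e^{2x}$. It follows that
\begin{equation}\label{eq:profiles}
(\phi_A^*,\phi_P^*,\phi_R^*)(X)
=(\bar A\sigma,\ \bar P\Sigma,\ 3\bar R\Sigma^2)(x).
\end{equation}
Take $\delta=\ep^{1/5}$ in Theorem~\ref{thm:lw} and set
\[
(\phi_A^\ep,\phi_P^\ep,\phi_R^\ep)(X)
:=(\bar A\eta_A,\ \bar P\,\I\eta_P,\ \bar R\,\I\eta_R)(x).
\]
These functions are smooth because $a,p,r$ and $\Sigma$ are, and (i) is
\eqref{eq:ansatz}. The weights $e^{q|X|}$ and $e^{\rho|x|}$ are comparable.
Hence (ii) and (iii) follow from the bounds in Theorem~\ref{thm:lw} and from
\eqref{eq:tails} below, with $\ell_P^\ep=\bar P\int_\R\eta_P$ and
$\ell_R^\ep=\bar R\int_\R\eta_R$.
\end{proof}

Multiplying $\phi_A^\ep$ and $\phi_P^\ep$ by $\ep^{1/15}$ gives the statement
of \cite{FHMV}, with its exponents $17/15$, $1/3$ and $3/5$. (The formulas for
$\phi_P^*$ and $\phi_R^*$ in that statement contain a stray ``$/\tau_2)$''.
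Ours are those that result from Section~3.2 of \cite{FHMV}.)

We now read off \eqref{eq:scaling}. The function $\sigma=\Sigma-\Sigma^3$
increases strictly to its maximum $2/(3\sqrt3)$ and then decreases strictly.
By \eqref{eq:profiles}, the choice
\[
c_0=c_*:=\Big(\frac{9\alpha\kappa\tau_1\tau_2^2}{8}\Big)^{1/5}
\]
makes $\norm{\phi_A^*}_{L^\infty}=1$, so that $h_A\sim\ep$. As the scaled
profiles converge uniformly, \eqref{eq:scaling} holds with
\[
h_P^*=\Big(\frac{6\alpha c_*}{\kappa\tau_1}\Big)^{1/2},\qquad
h_R^*=\frac{3c_*}{\tau_1},
\]
and with $w_*$ the width of $\phi_A^*$. Here the width of a pulse is the
distance between the outermost points at which it takes $5\%$ of its maximum.

\begin{remark}
The relative error $\delta=\ep^{1/5}$ cannot be lowered for all components at
once. Indeed, any solution of \eqref{eq:tw} with $a\in H$ and with $p,r$
vanishing at $+\infty$ satisfies
$\I(a-\sigma)-(p-\Sigma)=\gamma_0\delta r$. If $r\to3\Sigma^2$, then
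$\norm{a-\sigma}_H$ and $\norm{p-\Sigma}_{L^\infty}$ cannot both be
$o(\delta)$.
\end{remark}

\appendix

\section{Fourier Analysis}\label{app:fourier}

\subsection{Weighted Sobolev spaces}\label{app:spaces}
The Sobolev inequality, applied to $e^{\rho|\cdot|}f$, gives
\begin{equation}\label{eq:sobolev}
|f(x)|\le Ce^{-\rho|x|}\norm{f}_H .
\end{equation}
Integrating this bound, we obtain
\begin{equation}\label{eq:tails}
\norm{\I f}_{W^{1,\infty}}+\sup_{x\ge0}e^{\rho x}|\I f(x)|
+\sup_{x\le0}e^{-\rho x}\Big|\I f(x)-\int_\R f\Big|\le C\norm{f}_H .
\end{equation}
By the product rule, $\W:=\{v\in L^\infty:v'\in L^2\}$ is a unital Banach
algebra under the norm $\norm{v}_{L^\infty}+\norm{v'}_{L^2}$. The estimates
above show that the inclusion and $\I$ are bounded maps from $H$ to $\W$.
Moreover $\norm{vf}_H\le C\norm{v}_\W\norm{f}_H$, where \eqref{eq:sobolev}
controls the term $v'f$.

\subsection{Fourier multipliers on weighted Sobolev spaces}
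The Paley--Wiener theorem for a strip \cite[Ch.~VI, \S7.1]{Katznelson} states
that $f\in L^2$ satisfies $e^{\rho|\cdot|}f\in L^2$ if and only if $\hat f$
extends from the imaginary axis to a holomorphic function on $U$ with
\[
N(f)^2:=\sup_{|s|<\rho}\int_\R|\hat f(s+ik)|^2\,dk<\infty .
\]
In that case Plancherel's identity gives
$N(f)^2=2\pi\sup_{|s|<\rho}\norm{e^{-s\,\cdot}f}_{L^2}^2$, so $N$ is an
equivalent norm on $L^2_\rho$. Since multipliers commute with $\partial_x$, we
have the following consequence.

\begin{lemma}\label{lem:PW}
Let $\mu$ be bounded and holomorphic on $U$, and real on $U\cap\R$. Then the
multiplier with symbol $\mu$ belongs to $\B(H)$, and its norm is at most
$C\sup_U|\mu|$.
\end{lemma}

\section{The Proof of Proposition~\ref{prop:mult}}\label{app:mult}

Let $z\in U$ and $0<\nu\le1$. We have
\[
d(z)-1=\frac{2(\cosh(\nu z)-1)}{\nu^2z}
=\frac{2}{\nu^2}\int_0^\nu\sinh(tz)\,dt .
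\]
Since $\re\sinh(tz)=\sinh(t\re z)\cos(t\im z)$, it follows that
\[
|\re d(z)-1|\le\frac{2}{\nu^2}\int_0^\nu\sinh(\rho t)\,dt .
\]
The right side tends to $\rho<1$ as $\nu\to0$. For small $\nu$ we therefore
have $\re d\ge(1-\rho)/2$ on all of $U$, and the symbols $\beta_\pm/d$ are
holomorphic there. Using $\beta_+=e^{\nu z}\beta_-$, we also find
$|z||\beta_\pm|^2\le C|d-1|\le C|d|^2$. Thus
\begin{equation}\label{eq:denominator}
1+|z|^{1/2}|\beta_\pm|\le C|d| .
\end{equation}
Next, the integral that defines $\beta_\pm$ shows that
\[
|\beta_\pm-1|\le C\min\{1,\nu|z|\}\le C\nu^{1/2}|z|^{1/2}.
\]
Inserting this into the identity
\[
\frac{\beta_\pm}{d}-\frac1{1+z}
=\frac{(\beta_\pm-1)+z\beta_\pm(1-\beta_\mp)}{(1+z)\,d}
\]
gives
\[
\Big|\frac{\beta_\pm}{d}-\frac1{1+z}\Big|
\le C\nu^{1/2}\Big(\frac{|z|^{1/2}}{|1+z|}\cdot\frac1{|d|}
+\frac{|z|}{|1+z|}\cdot\frac{|z|^{1/2}|\beta_\pm|}{|d|}\Big).
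\]
All four fractions on the right are bounded, by \eqref{eq:denominator} and
because $|1+z|\ge1-\rho$. Lemma~\ref{lem:PW} completes the proof. \qed

\section{The Proof of Proposition~\ref{prop:T}}\label{app:T}

\begin{lemma}\label{lem:ode}
Let $\psi$ be continuous, and let $y$ be any solution of
$y'+(1-3\Sigma^2)y=\psi$ on $\R$.
\begin{enumerate}[label={\bf(\roman*)}]
\item If $\psi$ is bounded and vanishes at $+\infty$, then the same is true
of $y$.
\item If $\psi\in L^2_\rho$, then $y\in H$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:sigma} and variation of constants,
\[
y(x)=\frac{\sigma(x)}{\sigma(0)}y(0)
+\int_0^x\frac{\sigma(x)}{\sigma(t)}\psi(t)\,dt .
\]
The function $\sigma$ is comparable to $e^{-x}$ for $x\ge0$ and to $e^{2x}$
for $x\le0$. Hence $\sigma(x)/\sigma(t)\le Ce^{-|x-t|}$ whenever $t$ lies
between $0$ and $x$, and so
\[
|y(x)|\le C|y(0)|e^{-|x|}+C\int_\R e^{-|x-t|}|\psi(t)|\,dt .
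\]
Part (i) follows by dominated convergence. For (ii), multiply by
$e^{\rho|x|}\le e^{\rho|x-t|}e^{\rho|t|}$ and apply Young's inequality with the
integrable kernel $e^{-(1-\rho)|\cdot|}$. This gives $y\in L^2_\rho$, and the
differential equation then gives $y'\in L^2_\rho$.
\end{proof}

Now let $(v_1,v_2)\in H\times H$ and put $v:=v_1+\sigma\I v_2\in H$. Choose
any solution of
\[
y'+(1-3\Sigma^2)y=\I v .
\]
By part (i) of the lemma, $y$ is bounded and vanishes at $+\infty$.
Differentiating, we see that $b:=-y'$ satisfies
\begin{equation}\label{eq:b}
b'+(1-3\Sigma^2)b=v+6\Sigma\sigma y .
\end{equation}
The right side lies in $L^2_\rho$, so part (ii) gives $b\in H$, and therefore
$y=\I b\in\W$. We may thus define two elements of $H$ by
\[
f:=3\Sigma^2b+v+6\Sigma\sigma y,\qquad g:=v_2+6\Sigma b+6\sigma y .
\]
Equation \eqref{eq:b} says that $b=\M^0f$. In addition $g=v_2-6(\Sigma y)'$,
so that $\I g=\I v_2+6\Sigma y$. Substituting into \eqref{eq:T}, we obtain
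\[
\T(f,g)=\big(v+6\Sigma\sigma y-\sigma\I v_2-6\Sigma\sigma y,\ v_2\big)
=(v_1,v_2).
\]
Hence $\T$ is surjective. \qed

\end{document}
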